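\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HS}{\mathsf{HS}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\LTLP}{\mathsf{LTL}_p}
\newcommand{\CTLS}{\mathsf{CTL}^{*}}
\newcommand{\PL}{\mathsf{CTL}^{\pm}_p}
\newcommand{\st}{\mathsf{st}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{X}^{-}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{U}^{-}}}
\newcommand{\hs}[1]{\langle #1\rangle}
\newcommand{\hb}[1]{\langle\overline{#1}\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
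\newcommand{\pt}{\mathit{pt}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\oel}{\mathbin{\triangleright}}

\title{Interval Temporal Logic is Exactly Doubly Exponentially\\ More Succinct than $\LTL$ and $\CTLS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halpern and Shoham's interval temporal logic $\HS$ is used in model checking, under the homogeneity assumption, with a trace-based, a computation-tree-based, or a state-based semantics. Bozzelli, Molinari, Montanari, Peron, and Sala proved that the first variant is equivalent to $\LTL$ and at least exponentially more succinct, that the second is equivalent to finitary $\CTLS$, and that the third is incomparable with $\CTLS$. Their translations from intervals to points come with no elementary bound.

We determine the cost of these translations. In the worst case, an $\HS$ formula of length $n$ requires an $\LTL$ formula of length $2^{2^{\Theta(n)}}$ under the trace-based semantics, and a (finitary) $\CTLS$ formula of length $2^{2^{\Theta(n)}}$ under the computation-tree-based one. For the state-based semantics, we show that the properties shared with $\CTLS$ are exactly those of finitary $\CTLS$, and that their translation has the same cost.
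\end{abstract}

\section{Introduction}

Requirements for model checking are usually written in \emph{point-based} temporal logics, such as $\LTL$~\cite{Pnu77} and $\CTLS$~\cite{EH86}. The \emph{interval temporal logic} $\HS$ of Halpern and Shoham~\cite{HS91} speaks instead of finite stretches of a computation. Its model checking problem is decidable under the \emph{homogeneity assumption}, by which a letter is true on a stretch when it is true at all of its states~\cite{MMMPP16}.

Bozzelli et al.~\cite{BMMPS} compared the two approaches for three semantic variants of $\HS$. Time does not branch in the trace-based variant $\HS_\lin$. It branches towards the future in the computation-tree-based variant $\HS_\ct$, and in both directions in the state-based variant $\HS_\st$. They showed that $\HS_\lin$ is equivalent to $\LTL$, that $\HS_\ct$ is equivalent to finitary $\CTLS$ and is subsumed by both $\CTLS$ and $\HS_\st$, and that $\HS_\st$ and $\CTLS$ are incomparable. On the quantitative side, they proved $\HS_\lin$ to be at least exponentially more succinct than $\LTL$ and than its past extension $\LTLP$. Their translations into point-based logics use the theorems of Kamp~\cite{Kamp} and Gabbay~\cite{Gab87}, and give no elementary upper bound.

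Later work left this gap open. Bozzelli and Peron obtained an exponential lower bound against $\LTLP$ already for the fragment $\mathsf{AB}$~\cite{BP22a}, and linear translations between $\HS_\lin$ and a hybrid logic~\cite{BP22b}. Della Monica et al.~\cite{DMPS23} proved that finite satisfiability for the fragment $\mathsf{BE}$ is $\mathbf{EXPSPACE}$-complete. Their normal form introduces new letters, and preserves satisfiability rather than equivalence.

\paragraph{Our contribution.}
Let $L_1$ and $L_2$ be logics. For each formula of $L_1$ of length at most $n$ that can be expressed in $L_2$, take the length of a shortest equivalent in $L_2$. We call the largest of these lengths the \emph{gap from $L_1$ to $L_2$}.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The gap from $\HS_\lin$ to $\LTL$ is $2^{2^{\Theta(n)}}$.
\item The gap from each of $\HS_\ct$ and $\HS_\st$ to each of $\CTLS$ and finitary $\CTLS$ is $2^{2^{\Theta(n)}}$.
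\item An $\HS_\st$ formula can be expressed in $\CTLS$ if and only if it has the same finite models under the state-based and the computation-tree-based semantics. The properties expressible in both $\HS_\st$ and $\CTLS$ are exactly those expressible in finitary $\CTLS$.
\end{enumerate}
\end{theorem}

The upper bounds are effective and count all symbols of the point-based formula. The lower bounds hold even if only its distinct subformulas are counted. If the $\HS$ formula is itself measured by its number $n$ of distinct subformulas, the upper bounds become $2^{2^{O(n^2)}}$, and in item~2 this is again tight. We also show that the translation from $\HS_\lin$ to $\LTLP$ costs $2^{\Theta(n)}$ distinct subformulas for inputs of length $n$. Thus the exponential lower bound of~\cite{BMMPS} has the right number of exponentials for $\LTLP$, but is one exponential short for $\LTL$.

The upper bounds take two steps. We first translate $\HS$, at exponential cost, into a point-based logic with past. As in~\cite{DMPS23}, we exploit the fact that overlapping intervals cannot behave independently. We do so with a variant of the latest appearance record~\cite{GH82}, kept for automata whose state never increases. We then remove the past, at the cost of one more exponential in \emph{length}. The published procedures that we know of for exchanging past and future modalities are at best triply exponential (see~\cite{Mar03,AGGMM23}), so we prove the bound we need. It uses cascades of reset automata, as in~\cite{MP90}, and cuts words into blocks, as in~\cite{Wil99}. The lower bounds build on the address comparisons of~\cite{EVW02,LMS02}. For branching time, counting types loses an exponential, and we use a covering argument instead.

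\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes the notation. Sections~\ref{sec:past} and~\ref{sec:future} contain the two steps of the translation. Section~\ref{sec:state} deals with $\HS_\st$, and Section~\ref{sec:lower} proves the lower bounds. We close with some open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Kripke structures and trees}

A \emph{Kripke structure} $\K$ consists of a set of states labelled by sets of proposition letters, an initial state, and a transition relation in which every state has a successor. A \emph{trace} is a non-empty finite path. A path is \emph{initial} if it starts at the initial state. The \emph{computation tree} $\C(\K)$ is the unwinding of $\K$; its nodes are the initial traces of $\K$.

By a \emph{tree} we mean a tree-shaped Kripke structure rooted at its initial state. An infinite word is a tree in which each node has one child. We write $y^-$ for the parent of $y$, and $x\le y$ if $x$ is $y$ or an ancestor of $y$. The traces of a tree are its \emph{intervals} $[x,y]$, with $x\le y$.

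\subsection{Point-based temporal logics}

Formulas of $\CTLS$ are built from $\top$ and letters by $\neg$, $\wedge$, $\X$ (next), $\U$ (until), and the path quantifier $\exists$, with the usual semantics. In \emph{finitary} $\CTLS$, traces replace infinite paths, and $\X\varphi$ is false at the last position. $\LTL$ is the fragment without $\exists$, and $\LTLP$ adds to it $\Y$ (previous) and $\Si$ (since). A structure is a model of a formula if all its initial infinite paths (initial traces, in the finitary case) satisfy it. A \emph{state formula} is a Boolean combination of letters and formulas $\exists\varphi$.

Our intermediate logic $\PL$ has the grammar
\[
\theta::=\top\mid p\mid\neg\theta\mid\theta\wedge\theta\mid\Y\theta\mid\theta\Si\theta\mid\exists\X\theta\mid\exists(\theta\U\theta).
\]
It is evaluated at the nodes of a tree. The formula $\Y\alpha$ holds at $y$ if $y$ is not the root and $\alpha$ holds at $y^-$, and $\alpha\Si\beta$ is equivalent to $\beta\vee(\alpha\wedge\Y(\alpha\Si\beta))$. With counting modalities added, this is Schlingloff's logic~\cite{Sch92}, known to be as expressive as finitary $\CTLS$ with counting; see~\cite{BDMMP25}.

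\subsection{The logic $\HS$ and its three semantic variants}

$\HS$ formulas are built from letters by $\neg$, $\wedge$, and modalities, and are evaluated on the traces $\rho$ of a Kripke structure. A letter holds on $\rho$ if it labels all states of $\rho$. The formula $\hs B\psi$ (resp., $\hs E\psi$) holds on $\rho$ if $\psi$ holds on some non-empty proper prefix (resp., suffix) of $\rho$. The formula $\hb B\psi$ (resp., $\hb E\psi$) holds on $\rho$ if $\psi$ holds on some trace of which $\rho$ is a proper prefix (resp., suffix). We put $[X]\psi=\neg\hs X\neg\psi$ and $\pt=\neg\hs B\top$.

For these four modalities, we also take as primitive the reflexive versions $\hs X^=\psi$, meaning $\psi\vee\hs X\psi$. The other eight modalities of $\HS$ can then be defined without duplicating their argument:
\begin{gather*}
\hs A\psi=\hs E^=(\pt\wedge\hb B^=\psi),\qquad
\hs L\psi=\hs A(\neg\pt\wedge\hs A\psi),\qquad
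\hs O\psi=\hs E(\neg\pt\wedge\hb B\psi),\\
\hb A\psi=\hs B^=(\pt\wedge\hb E^=\psi),\qquad
\hb L\psi=\hb A(\neg\pt\wedge\hb A\psi),\qquad
\hb O\psi=\hs B(\neg\pt\wedge\hb E\psi),\\
\hs D\psi=\hs B\hs E\psi,\qquad \hb D\psi=\hb B\hb E\psi .
\end{gather*}
Our bounds therefore hold when each of the twelve modalities counts as one symbol.

Following~\cite{BMMPS}, we write $\K\models_\st\psi$ if $\psi$ holds on all initial traces of $\K$, and $\K\models_\ct\psi$ if $\C(\K)\models_\st\psi$. We write $\K\models_\lin\psi$ if $w\models_\st\psi$ for each infinite word $w$ labelling an initial path of $\K$. Two formulas, possibly from different logics, are \emph{equivalent} if they have the same finite models.

The \emph{length} $|\varphi|$ of a formula is the number of nodes of its syntax tree, and $\|\varphi\|$ is the number of its distinct subformulas. The set of letters is not fixed in advance.

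\section{From $\HS$ to a point-based logic with past}\label{sec:past}

In this section, we evaluate an $\HS$ formula on $[x,y]$ by running an automaton from $x$ to $y$. Its transitions are chosen by $\PL$ formulas, so they may depend on the whole tree, but not on $x$.

\begin{definition}[Tracker]
A \emph{tracker} consists of a finite linearly ordered set $Q$ of states and $\PL$ formulas $I_q$, $F_q$, and $D_{q,r}$, for $q,r\in Q$ with $r\le q$. At every node of every tree, exactly one $I_q$ must hold and, for each $q$, exactly one $D_{q,r}$ must hold.

At a node $y$, these formulas specify a state $\iota_y$, a set $F(y)\subseteq Q$, and a map $\delta_y:Q\to Q$ with $\delta_y(q)\le q$. Put
\[
\sigma(x,x)=\iota_x,\qquad \sigma(x,y)=\delta_y(\sigma(x,y^-))\quad\text{for }x<y.
\]
The tracker \emph{recognizes} $\psi$ if, in every tree, $\psi$ holds on $[x,y]$ exactly when $\sigma(x,y)\in F(y)$. Its \emph{size} is the total number of distinct subformulas of its formulas.
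\end{definition}

We use the following observation throughout. Suppose that some bits are computed, in time polynomial in $N$, from the truth values of polynomially many given formulas at $y$ and at $y^-$. The computation is a Boolean circuit of polynomial size. Hence these bits are defined at $y$ by formulas with $N^{O(1)}$ new subformulas. At the root, all values at $y^-$ are read as false.

\begin{lemma}\label{lem:modal}
Let $\chi$ be recognized by a tracker with $N$ states, and let $\psi$ be $\hs X\chi$ or $\hs X^=\chi$, where $X\in\{B,E,\overline B,\overline E\}$. Then $\psi$ is recognized by a tracker with at most $N+1$ states and $N^{O(1)}$ additional subformulas.
\end{lemma}

\begin{proof}
We write $\iota'$, $\delta'$, $F'$, and $\sigma'$ for the new tracker.

\emph{Case $X=B$.} Add a least state $f$ and keep $\iota$. Let $\delta'_y(q)=f$ if $q=f$ or $q\in F(y^-)$, and $\delta'_y(q)=\delta_y(q)$ otherwise. Then $\sigma'(x,y)=f$ if some proper prefix of $[x,y]$ satisfies $\chi$, and $\sigma'(x,y)=\sigma(x,y)$ otherwise. Take $F'(y)=\{f\}$, or $F'(y)=\{f\}\cup F(y)$ for the reflexive modality.

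\emph{Case $X=\overline B$.} Only acceptance changes. Define, by increasing induction on $q$,
\[
G_q=F_q\vee\exists\X\bigvee_{r<q}(D_{q,r}\wedge R_r),\qquad
R_q=G_q\vee\exists\X\,\exists\bigl(D_{q,q}\U(D_{q,q}\wedge G_q)\bigr).
\]
Then $R_q$ holds at $y$ if and only if a run that is in state $q$ at $y$ is accepting at some $y'\ge y$. To see this, consider the last node of $[y,y']$ at which the state is still $q$. Take $F'_q=\exists\X\bigvee_{r\le q}(D_{q,r}\wedge R_r)$, or $F'_q=R_q$ for the reflexive modality.

\emph{Cases $X=E$ and $X=\overline E$.} Call $q$ \emph{occupied} at $y$ if $\sigma(x,y)=q$ for some $x\le y$. The \emph{representative} of $q$ at $y$ is the greatest such $x$ when $X=E$, and the least one when $X=\overline E$. Let $t_y(q)$ be its distance from the root. For unoccupied $q$, put $t_y(q)=-\infty$ when $X=E$, and $t_y(q)=+\infty$ when $X=\overline E$.

We first express the properties $O_q$, ``$q$ is occupied'', and $L_{q,q'}$, ``$t_y(q)<t_y(q')$''. We have $L_{q,q}\equiv\bot$ and
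\[
O_q\equiv I_q\vee\bigvee_{r\ge q}(D_{r,q}\wedge\Y O_r).
\]
The value $t_y(q)$ is the maximum (resp., minimum) of the values $t_{y^-}(r)$ with $\delta_y(r)=q$, together with the distance of $y$ from the root if $q=\iota_y$. For $q\ne q'$ this gives
\begin{align*}
L_{q,q'}&\equiv\neg I_q\wedge\Bigl(I_{q'}\vee\bigvee_{r'\ge q'}\bigl(D_{r',q'}\wedge\Y O_{r'}\wedge\bigwedge_{r\ge q}(D_{r,q}\to\Y L_{r,r'})\bigr)\Bigr)&&(X=E),\\
L_{q,q'}&\equiv(I_q\wedge\neg O_{q'})\vee\bigvee_{r\ge q}\bigl(D_{r,q}\wedge\Y O_{r}\wedge\bigwedge_{r'\ge q'}(D_{r',q'}\to\Y L_{r,r'})\bigr)&&(X=\overline E).
\end{align*}
Treat the $O_q$ in decreasing order of $q$, and then the $L_{q,q'}$ in decreasing lexicographic order. Each equivalence has the form $Z\equiv\Phi(\Y Z)$, where $\Phi$ is a Boolean combination of its argument and of formulas already defined, and is monotone in its argument. Its unique solution is $\Phi(\top)\Si\Phi(\bot)$. So $N^{O(1)}$ new subformulas define all the $O_q$ and $L_{q,q'}$. They determine the \emph{list at $y$}, that is, the occupied states $q_1,\dots,q_s$ in increasing order of their representatives.

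Let $\lhd$ be $\le$ for $\hs E$ and $\hb E^=$, and let it be $<$ for $\hs E^=$ and $\hb E$. The new tracker has states $0,\dots,N$, and we arrange that
\[
\sigma'(x,y)=\text{the number of representatives $z$ at $y$ with }z\lhd x .
\]
For $X=E$, put $j$ in $F'(y)$ if $q_i\in F(y)$ for some $i>j$. For $X=\overline E$, do so if $q_i\in F(y)$ for some $i\le j$. This recognizes $\psi$, because the left endpoint of a witness for $\chi$ can be replaced by the representative of its state.

It remains to define $\iota'$ and $\delta'$. Runs that have met stay together, so each representative at $y$ other than $y$ was a representative at $y^-$. For $X=E$, the representative of an entry $r$ of the list at $y^-$ remains one at $y$ if and only if $\delta_y(r)\neq\iota_y$ and no later entry has the same image under $\delta_y$. The node $y$ is always a representative. For $X=\overline E$, the condition is that no earlier entry has the same image, and $y$ is a representative if and only if no entry has image $\iota_y$.

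Let $\delta'_y(j)$ be the number of surviving representatives among the first $j$ at $y^-$. Then $\delta'_y(j)\le j$. Let $\iota'_y$ be $s-1$ if $\lhd$ is $<$ and $y$ is a representative, and $s$ otherwise. These definitions yield the required $\sigma'$, and all the data are computable in time polynomial in $N$.
\end{proof}

\begin{theorem}\label{thm:tracker}
Every $\HS$ formula $\psi$ is recognized by a tracker of size $2^{O(|\psi|)}$, and by one of size $2^{O(\|\psi\|^2)}$.
\end{theorem}

\begin{proof}
A letter $p$ needs two states: the run is in state $1$ as long as it has seen only $p$-nodes, and in state $0$ afterwards. Negation complements $F$. For a conjunction, take the product of the two trackers, ordered lexicographically. Together with Lemma~\ref{lem:modal}, this gives at most $2^{|\psi|}$ states. Each of the $|\psi|$ steps adds $2^{O(|\psi|)}$ subformulas, which proves the first bound.

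For the second bound, let $n=\|\psi\|$, and treat each distinct subformula once, after its arguments. We keep a single tracker, with one family of acceptance formulas for each subformula treated so far. Its state set is $\{0,\dots,T\}\times\{0,1\}^b$, ordered lexicographically, with $b\le n$; initially $T=b=0$. We maintain two invariants: no $\delta_y$ increases any coordinate, and for fixed $y$ the first coordinate of $\sigma(x,y)$ is non-decreasing in $x$.

Boolean connectives and $\overline B$ only add acceptance formulas. Letters and $B$ add one bit, which can only drop from $1$ to $0$.

For $E$ and $\overline E$, the proof of Lemma~\ref{lem:modal} gives a counter $j=\sigma'(x,y)\le(T+1)2^n$. We replace the first coordinate $t$ by $t+j$. No information is lost. Indeed, let $t_1\le\dots\le t_s$ be the first coordinates of the list at $y$, and put $t_0=0$ and $t_{s+1}=T$. By the second invariant, $t_j\le t\le t_{j+1}$. The pairs $(t,j)$ satisfying this condition form a chain in the componentwise order, so each is determined by its sum and the list.

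A new transition decodes the sum using the list at $y^-$, updates all components, and adds again. It leaves a state unchanged if that state cannot be decoded. Acceptance decodes the sum using the list at $y$. Both invariants are preserved, and $T+1$ grows by a factor of at most $2^n+1$. Hence there are $2^{O(n^2)}$ states throughout, and the bound follows.
\end{proof}

\begin{corollary}\label{cor:past}
For every $\HS$ formula $\psi$ there is a $\PL$ formula $\theta$, with $\|\theta\|\le2^{O(\min(|\psi|,\|\psi\|^2))}$, that holds at the root of a tree $\mathcal T$ if and only if $\mathcal T\models_\st\psi$. Erasing its path quantifiers gives an $\LTLP$ formula equivalent to $\psi$ in $\HS_\lin$.
\end{corollary}

\begin{proof}
Take a tracker for $\neg\hb B^=\neg\psi$ and let $\theta=\bigvee_q(I_q\wedge F_q)$.
\end{proof}

\section{From past modalities to $\LTL$ and (finitary) $\CTLS$}\label{sec:future}

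We now remove the past modalities. Removing them naively, one at a time, may double the nesting depth at each step, which would cost two exponentials in length. We use an invariant under which the temporal depth grows only by a constant at each step.

\subsection{Short $\LTL$ formulas for cascades}

In this subsection, alphabets are sets of bit vectors, and words may be empty, finite, or infinite. In a product of words, all factors after an infinite one are required to be empty.

Let $V=\{0,1,*\}$, where $*$ stands for ``undecided''. Put $a\oel b=a$ if $a\ne*$, and $*\oel b=b$. This operation is associative. A \emph{term} is built from variables and constants over $V$ by arbitrary binary operations on $V$. Any function of boundedly many variables is a term of bounded depth. The assertion that a term of depth $k$ has a given value is a Boolean formula of depth $O(k)$ in the corresponding assertions about its variables.

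A \emph{switch} over $\Sigma$ is a map $g:\Sigma\to V$. Given $g$, a word $w$, and an initial bit $c$, the \emph{annotation} $w^c$ is the word over $\Sigma\times\{0,1\}$ whose letter at position $i$ is
\[
\bigl(w(i),\ g(w(i-1))\oel\cdots\oel g(w(0))\oel c\bigr).
\]
A \emph{cascade} of length $m$ consists of switches $g_j$ over $\Sigma\times\{0,1\}^{j-1}$, for $1\le j\le m+1$, and of initial bits for $g_1,\dots,g_m$. It annotates its input by $g_1,\dots,g_m$ in turn. It \emph{accepts} if $g_{m+1}$ takes a value other than $*$ along the resulting word, and the first such value is $1$.

\begin{theorem}\label{thm:cascade}
Let the switches of a cascade of length $m$ be given by terms of depth at most $\lambda$, with $\lambda\ge1$. There is an $\LTL$ formula of length $2^{O(m^3+\lambda)}$ that holds on a non-empty finite or infinite word if and only if the cascade accepts that word.
\end{theorem}

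A \emph{register} is a map $d$ from non-empty words to $V$. Consider the suffixes of $uv$ that start inside $u$, from left to right. Let $d(u\mid v)$ be the first value other than $*$ that $d$ takes on them, or $*$ if there is none. Put $d[u]=d(u\mid\varepsilon)$. Thus $d[uv]=d(u\mid v)\oel d[v]$, and $d(aw)=d(a\mid w)$ for a letter $a$.

\begin{definition}[System]
Let $D$ be a non-decreasing function. An \emph{$(h,D,\lambda)$-system} is a finite family of registers, each with a \emph{level} in $\{1,\dots,h\}$, such that every register $d$, of level $\ell$, satisfies the following conditions.
\begin{enumerate}
\item[(S1)] For each $k\ge1$, a term of depth at most $D(k)$ computes $d(u_1\cdots u_k\mid v)$, for all $u_1,\dots,u_k,v$, from the values $e[u_i]$ with $e$ of level at most $\ell$ and the values $e[v]$ with $e$ of level less than $\ell$.
\item[(S2)] A term of depth at most $\lambda$ computes $d[a]$ from the bits of the letter $a$.
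\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
There is a constant $C$ with the following property. Let $g$ be a switch over $\Sigma$ given by a term of depth at most $\lambda$, and let $\mathcal S$ be an $(h,D,\lambda)$-system over $\Sigma\times\{0,1\}$. Then there is an $(h+3,D',\lambda+C)$-system $\mathcal S'$ over $\Sigma$, with
\[
D'(k)=D(2k)+C\log_2(2k),
\]
such that, for each $d\in\mathcal S$ and $c\in\{0,1\}$, a term of depth at most $D(1)+C$ computes $d[w^c]$ from the values $e[w]$ with $e\in\mathcal S'$.
\end{lemma}

\begin{proof}
A \emph{break} is a position whose letter $a$ has $g(a)\neq*$. The \emph{head} of $w$ is its prefix up to and including the first break, or all of $w$ if there is no break. Write
\[
w^c=H_c(w)\,T(w),
\]
where $H_c(w)$ is the head, annotated with the constant bit $c$. The remainder $T(w)$ does not depend on $c$. We also put $H_*(w)=\varepsilon$. The system $\mathcal S'$ has the following registers, for which we check (S1).

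\emph{The first and the last break.} At level $1$, let $f(aw)=g(a)$. Then $f(u_1\cdots u_k\mid v)=f[u_1]\oel\cdots\oel f[u_k]$, and $w$ has a break if and only if $f[w]\ne*$.

At level $2$, let $z(aw)=g(a)$ if $w$ has no break, and $z(aw)=*$ otherwise. Thus $z[w]$ is the value of $g$ at the last break of $w$, or $*$ if there is no last break. The value $z(u_1\cdots u_k\mid v)$ is $*$ if $v$ has a break or no $u_i$ has one. Otherwise it is $z[u_i]$ for the last $u_i$ with a break. In both cases, balanced terms have depth $O(\log 2k)$.

\emph{The head.} For $d\in\mathcal S$ of level $\ell$ and $c,t\in\{0,1\}$, define at level $\ell+2$
\[
d_{c,t}(w)=\begin{cases}d(H_c(w))\oel t&\text{if $w$ starts with a break,}\\ d(H_c(w))&\text{otherwise.}\end{cases}
\]
The default value $t$ stops the search at the first break. Therefore
\[
d_{c,t}(u_1\cdots u_k\mid v)=\begin{cases}
d\bigl(H_c(u_1)\cdots H_c(u_k)\mid H_c(v)\bigr)&\text{if no $u_i$ has a break,}\\
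d\bigl(H_c(u_1)\cdots H_c(u_j)\mid\varepsilon\bigr)\oel t&\text{if $u_j$ is the first with a break.}
\end{cases}
\]
In particular,
\begin{equation}\label{eq:head}
d[H_c(w)]\text{ is the common value of }d_{c,0}[w]\text{ and }d_{c,1}[w],\text{ or $*$ if they differ.}
\end{equation}
To obtain (S1), use the term for $d$ with $k$ factors, padding with empty factors in the second case. Each of its inputs is either $*$ or given by~\eqref{eq:head}, and the values $f[u_i]$ decide which. The depth is $D(k)+O(\log 2k)$. The registers read on $v$ have level less than $\ell+2$.

\emph{The remainder.} For $d\in\mathcal S$ of level $\ell$, define at level $\ell+3$
\[
\hat d(aw)=d\bigl(H_{g(a)}(w)\mid T(w)\bigr).
\]
This is $*$ unless $a$ is a break. At a break, $\hat d$ searches the annotated word for a value of $d$, starting at the following position and going up to and including the next break, or to the end if there is none. Consecutive breaks thus search consecutive blocks. With $c_i=z[u_{i-1}]\oel\cdots\oel z[u_1]$, we obtain
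\begin{equation}\label{eq:tail}
\hat d(u_1\cdots u_k\mid v)=d\bigl(T(u_1)\,H_{c_2}(u_2)\,T(u_2)\cdots H_{c_k}(u_k)\,T(u_k)\,H_{c_{k+1}}(v)\bigm| T(v)\bigr).
\end{equation}
If no $u_i$ has a break, both sides are $*$. If some $u_i$ is infinite, the later words are empty and the later $c_j$ are irrelevant.

In particular, $\hat d[w]=d[T(w)]$. By this identity and~\eqref{eq:head}, the term for $d$ with $2k$ factors computes~\eqref{eq:tail} in depth $D(2k)+O(\log 2k)$. On $v$, it reads $e[H_c(v)]$ for $e$ of level at most $\ell$, and $e[T(v)]$ for $e$ of level less than $\ell$. Both come from new registers of level at most $\ell+2$, as (S1) requires.

For (S2), note that $f[a]=z[a]=g(a)$ and $\hat d[a]=*$, while $d_{c,t}[a]$ is determined by $g(a)$ and $d[(a,c)]$. Finally, $d[w^c]=d(H_c(w)\mid T(w))\oel d[T(w)]$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
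The single register $aw\mapsto g_{m+1}(a)$ forms a $(1,D_0,\lambda)$-system, with $D_0(k)=\log_2(2k)$. Apply Lemma~\ref{lem:step} to $g_m,\dots,g_1$. The function $D_j$ obtained after $j$ steps satisfies
\[
D_j(1)\le D_0(2^j)+C(1+\dots+j)=O(m^2+1).
\]
We end with a $(3m+1,D_m,\lambda+Cm)$-system over $\Sigma$. By composing the terms from the last assertion of the lemma, acceptance of $w$ is computed from the values $d[w]$ in depth $O(m^3+1)$.

By induction on the level of $d$, we construct formulas $\alpha_{d,t}$ and $\beta_{d,t}$, for $t\in\{0,1\}$, expressing $d(w)=t$ and $d[w]=t$. Put $\beta_{d,t}=(\neg\alpha_{d,1-t})\U\alpha_{d,t}$. For $\alpha_{d,t}$, apply (S1) to $d(aw)=d(a\mid w)$. The values $e[a]$ are given by (S2). For $e$ of lower level, $e[w]=t'$ is expressed by $\X\beta_{e,t'}$ when $t'\in\{0,1\}$, and $e[w]=*$ by the failure of both these formulas. This is also correct for $w=\varepsilon$.

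Each level adds $O(m^2+1)$ to the height of the syntax tree, and (S2) adds $O(\lambda+m)$ once on each branch. The final formula has height $O(m^3+\lambda)$, and hence the stated length.
\end{proof}

\subsection{Adding path quantifiers}

For a $\PL$ formula $\eta$, let $P(\eta)$ be the set of its subformulas with main operator $\Y$ or $\Si$. Put $\bar\pi=\alpha$ if $\pi=\Y\alpha$, and $\bar\pi=\pi$ if $\pi=\alpha\Si\beta$. The \emph{memory} of a node $y$ is the vector $c_y$ in which $c_y(\pi)$ is the truth value of $\Y\bar\pi$ at $y$. The memory of the root is zero. We restrict such vectors to smaller index sets without comment.

\begin{theorem}\label{thm:elim}
Let $\theta$ be a $\PL$ formula with $\|\theta\|=m$. There are $\CTLS$ state formulas $\theta^c$, for $c\in\{0,1\}^{P(\theta)}$, of length $2^{O(m^4)}$, such that $\theta$ and $\theta^{c_y}$ agree at every node $y$ of every tree. This holds under both the standard and the finitary semantics of $\theta^{c_y}$.
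\end{theorem}

\begin{proof}
We construct $\eta^c$ for all subformulas $\eta$ by induction. Letters and $\top$ are unchanged, and the construction commutes with Boolean connectives. Put $\eta^c=c(\eta)$ if $\eta=\Y\alpha$, and $\eta^c=\beta^c\vee(\alpha^c\wedge c(\eta))$ if $\eta=\alpha\Si\beta$. The memory of a child is given by the truth values of the formulas $\bar\pi$ at its parent, so we can put
\[
(\exists\X\beta)^c=\bigvee_{c'\in\{0,1\}^{P(\beta)}}\Bigl(\exists\X\beta^{c'}\wedge\bigwedge_{\pi\in P(\beta)}\bigl(\bar\pi^{\,c}\leftrightarrow c'(\pi)\bigr)\Bigr).
\]

Now let $\eta=\exists(\alpha\U\beta)$. For each proper subformula $\gamma$ of $\eta$ that starts with $\exists$, and each $c'\in\{0,1\}^{P(\gamma)}$, introduce a letter $[\gamma,c']$ that is true where $\gamma^{c'}$ is. The truth value of any proper subformula $\xi$ of $\eta$ at a node is then a term of depth $O(m)$ in the letters and the memory bits for $P(\xi)$. To obtain it, unfold Boolean connectives and past operators as above. On reaching some $\gamma$, select the right letter $[\gamma,c']$ by a decision tree on the memory bits.

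Build a cascade with one switch for each $\pi\in P(\eta)$, subformulas first, and with initial bits $c(\pi)$. The switch for $\Y\xi$ is the truth value of $\xi$. The switch for $\xi\Si\zeta$ is $1$ if $\zeta$ holds, $*$ if $\xi\wedge\neg\zeta$ holds, and $0$ otherwise. By induction on the switches, on a path from a node with memory $c$ the annotations are the memories of the nodes. The last switch is $1$ if $\beta$ holds, $*$ if $\alpha\wedge\neg\beta$ holds, and $0$ otherwise. Hence the cascade accepts such a path exactly when the path satisfies $\alpha\U\beta$.

Take the formula of Theorem~\ref{thm:cascade}, replace each $[\gamma,c']$ by $\gamma^{c'}$, and prefix $\exists$. This is $\eta^c$. It is correct in both semantics, because $\alpha\U\beta$ has a finite witness if and only if it has an infinite one.

Each step multiplies the maximal length by $2^{O(m^3)}$, and there are $m$ steps.
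\end{proof}

\begin{corollary}\label{cor:upper}
Let $\psi$ be an $\HS$ formula and $k=\min(|\psi|,\|\psi\|^2)$. One can construct an $\LTL$ formula equivalent to $\psi$ in $\HS_\lin$, and formulas of $\CTLS$ and of finitary $\CTLS$ equivalent to $\psi$ in $\HS_\ct$, all of length $2^{2^{O(k)}}$.
\end{corollary}

\begin{proof}
Take $\theta$ from Corollary~\ref{cor:past}, and then $\theta^c$ with $c$ the zero vector. For $\LTL$, erase the path quantifiers, which have no effect on an infinite word.
\end{proof}

\section{The common part of $\HS_\st$ and $\CTLS$}\label{sec:state}

The logic $\HS_\st$ can distinguish finite structures with the same computation tree~\cite{BMMPS}. We show that this is the only obstacle to translating it into $\CTLS$. Since equivalence refers to finite structures, we need a finite substitute for $\C(\K)$.

\begin{lemma}\label{lem:cover}
For every $\HS$ formula $\psi$ and finite Kripke structure $\K$, there is a finite $\K'$ such that $\C(\K')$ is isomorphic to $\C(\K)$, and $\K'\models_\st\psi$ if and only if $\K\models_\ct\psi$.
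\end{lemma}

\begin{proof}
Take a tracker for each subformula of $\psi$, and let $\Theta$ be the set of all subformulas of the formulas of these trackers. For a node $y$ of $\C(\K)$, let $f(y)$ consist of the last state of $y$ and the set of formulas of $\Theta$ true at $y$. The states of $\K'$ are the values $f(y)$, labelled like $y$. Its transitions are the pairs $(f(y^-),f(y))$, and its initial state is the image of the root.

By Theorem~\ref{thm:elim}, the formulas of $\Theta$ true at a child $ys$ of $y$ depend only on the memory of $ys$ and the subtree below it. Thus $f(ys)$ depends only on $f(y)$ and $s$, and $f$ maps the children of $y$ bijectively onto the successors of $f(y)$. It follows that the two computation trees are isomorphic. Moreover, each trace of $\K'$ starting at $f(x)$ is the image $f[x,y]$ of a unique interval starting at $x$.

We show that each subformula $\chi$ of $\psi$ holds on $[x,y]$ if and only if it holds on $f[x,y]$ in $\K'$. Applied to initial intervals, this proves the lemma. We use induction on $\chi$. Letters, Boolean connectives, $B$, and $E$ are immediate, and $\overline B$ follows by lifting extensions. For $\chi=\hb E\chi'$, a witness in the tree projects to a witness in $\K'$.

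Conversely, suppose that $\chi'$ holds in $\K'$ on a trace having $f[x,y]$ as a proper suffix. Lift this trace to an interval anywhere in the tree. By induction the lift satisfies $\chi'$, so it has a suffix $[x',y']$ that satisfies $\chi$ and has $f[x',y']=f[x,y]$. The tracker for $\chi$ has the same run and the same accepting set on $[x',y']$ as on $[x,y]$. Hence $[x,y]$ satisfies $\chi$. The reflexive modalities are handled in the same way.
\end{proof}

\begin{theorem}\label{thm:state}
For an $\HS$ formula $\psi$, the following are equivalent:
\begin{enumerate}
\item $\psi$ in $\HS_\st$ is equivalent to a formula of $\CTLS$ or of finitary $\CTLS$;
\item for finite $\K$, whether $\K\models_\st\psi$ depends only on the isomorphism type of $\C(\K)$;
\item for finite $\K$, we have $\K\models_\st\psi$ if and only if $\K\models_\ct\psi$;
\item $\psi$ in $\HS_\st$ is equivalent to the $\CTLS$ and finitary $\CTLS$ formulas of Corollary~\ref{cor:upper}.
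\end{enumerate}
\end{theorem}

\begin{proof}
Both versions of $\CTLS$ are invariant under unwinding, so 1 implies 2. Assume 2, and take $\K'$ from Lemma~\ref{lem:cover}. Then $\K\models_\st\psi$ is equivalent to $\K'\models_\st\psi$, and hence to $\K\models_\ct\psi$, which is 3. By Corollary~\ref{cor:upper}, 3 implies 4, and clearly 4 implies 1.
\end{proof}

Bozzelli et al.~\cite{BMMPS} proved that every finitary $\CTLS$ formula has an equivalent in $\HS_\st$ and one in $\CTLS$. Together with Theorem~\ref{thm:state}, this gives item~3 of Theorem~\ref{thm:main}. The upper bounds in items~1 and~2 follow from Corollary~\ref{cor:upper} and Theorem~\ref{thm:state}.

\section{Matching lower bounds}\label{sec:lower}

On a trace with at least two states, $\hs Bp$ says that the letter $p$ labels the first state, and $\hs Ep$ says that it labels the last one. Hence the formula
\[
\eq=\bigwedge_{i=1}^n(\hs Bp_i\leftrightarrow\hs Ep_i),
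\]
of length $O(n)$, says that the two endpoints carry the same $n$-bit \emph{address}.

\subsection{The trace-based semantics}

\begin{theorem}\label{thm:lowlin}
There are $\HS_\lin$ formulas $\psi_n$ of length $O(n)$ such that every equivalent $\LTL$ formula has at least $2^{2^n}$ distinct subformulas, and every equivalent $\LTLP$ formula has at least $2^{n-1}$.
\end{theorem}

\begin{proof}
Let $N=2^n$. A \emph{block} for $A\in\{0,1\}^N$ is a word of length $N$ in which position $i$ has address $i$, and carries the letter $u$ if and only if $A(i)=1$. In the \emph{source} block $S_A$, all positions also carry $s$. In a \emph{target} block, all positions carry $t$, and the last one carries $e$. For $Y\subseteq\{0,1\}^N$, let $w_Y$ list the target blocks for the members of $Y$, each preceded by an unlabelled position, and then continue with unlabelled positions forever. Put
\[
\psi_n=\hs Ee\to\hs E\Bigl(t\wedge\hb A\bigl(\hs Bs\wedge\eq\wedge\neg(\hs Bu\leftrightarrow\hs Eu)\bigr)\Bigr).
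\]
On an initial interval that ends with a complete target block, $\psi_n$ says that some bit of this block differs from the source bit with the same address. So $S_Aw_Y$ is a model of $\psi_n$ if and only if $A\notin Y$. Each of these words labels the only initial infinite path of a finite Kripke structure.

Let $\varphi$ be an equivalent $\LTL$ formula. Its truth value on $S_Aw_Y$ depends only on $A$ and on the set of its subformulas that hold on $w_Y$. This set therefore determines $Y$. Hence $2^{\|\varphi\|}\ge2^{2^N}$, that is, $\|\varphi\|\ge2^{2^n}$.

Now let $\varphi$ be an equivalent $\LTLP$ formula. Write $w^{A}$ for $w_Y$, where $Y$ is the complement of $\{A\}$. Then $S_Aw^{A'}$ is a model if and only if $A=A'$. Suppose that $S_Aw^A$ and $S_{A'}w^{A'}$ agree on all subformulas of $\varphi$ at positions $N-1$ and $N$. By induction on subformulas, every position of $S_Aw^{A'}$ satisfies the same subformulas as in the word it was taken from. So $S_Aw^{A'}$ is a model, and $A=A'$. Hence $2^{2\|\varphi\|}\ge2^N$.
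\end{proof}

Together with Corollary~\ref{cor:past}, this also gives the bound $2^{\Theta(n)}$ for $\LTLP$ stated in the introduction.

\subsection{The branching semantics}

We use only the modalities for $B$, $E$, and $\overline B$. They never leave a trace towards the past, so the state-based and the computation-tree-based semantics coincide on our formulas.

Fix $n,d\ge1$, and put $N=2^{nd}$. The case $d=1$ suffices for Theorem~\ref{thm:main}. Write each $i\in\{0,\dots,N-1\}$ with $d$ digits in base $2^n$, the most significant first. The \emph{rank} of $i$ is the least $k\ge1$ such that all digits after the $k$-th are zero. A \emph{chain} is a path of $N$ states, numbered from $0$. If $i$ has rank $k$, then state $i$ has the $k$-th digit of $i$ as its address, and carries the letters $q_k,\dots,q_d$.

For $A,A'\in\{0,1\}^N$ and a family $\F$ of subsets of $\{0,1\}^N$, the structure $\K(A,A',\F)$ is defined as follows.
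\begin{itemize}
\item The initial state is unlabelled and leads to the \emph{source} chain. All states of this chain carry $s$, and the letters $u$ and $u'$ spell $A$ and $A'$ along it. It leads to an unlabelled \emph{hub}.
\item For each $Y\in\F$, the hub has a successor $a_Y$, labelled $a$.
\item For each $C\in\{0,1\}^N\setminus Y$, the state $a_Y$ has a successor labelled $b$, followed by its own \emph{target} chain. All states of this chain carry $t$, and $u$ spells $C$ along it.
\item The hub, each $a_Y$, and the last state of each target chain have an edge to an unlabelled \emph{sink}, which has a self-loop.
\end{itemize}

\begin{lemma}\label{lem:formula}
There is a formula $\psi_{n,d}$ such that $\K(A,A',\F)\models_\st\psi_{n,d}$ if and only if some $Y\in\F$ contains both $A$ and $A'$. Moreover, $|\psi_{n,1}|=O(n)$ and $\|\psi_{n,d}\|=O(n+d)$.
\end{lemma}

\begin{proof}
Let $J_k=\hs Bs\wedge\hs Et\wedge\hs Bq_k\wedge\hs Eq_k\wedge\eq$. Define $M_1=J_1$ and
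\[
M_{k+1}=M_k\vee\Bigl(J_{k+1}\wedge\neg\hs Bq_k\wedge\neg\hs Eq_k\wedge\neg\hs B\hs EM_k\wedge[\overline B]\bigl(\hs Eq_k\to\hs EM_k\bigr)\Bigr).
\]
We claim that $M_k$ holds exactly on the traces from state $i$ of the source to state $i$ of a target, where $i$ has rank at most $k$. This is clear for $k=1$.

For the step, the first three conjuncts in parentheses describe a trace from source state $i$ to target state $j$, where $i$ and $j$ have rank $k+1$ and the same $(k+1)$-th digit. The last two say that no $z$ of rank at most $k$ satisfies $i<z<j$ or $j<z\le i$. These $z$ are the multiples of $2^{n(d-k)}$. So the two conjuncts say that $i$ and $j$ have the same first $k$ digits, that is, $i=j$. This proves the claim.

For $v\in\{u,u'\}$, let $\Delta_v=\hb B\hs E\bigl(M_d\wedge\neg(\hs Bv\leftrightarrow\hs Eu)\bigr)$. On the initial trace that ends just before a target chain for $C$, the formula $\Delta_u$ says $A\ne C$, and $\Delta_{u'}$ says $A'\ne C$. It therefore suffices to take
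\[
\psi_{n,d}=\pt\to\hb B\Bigl(\hs Ea\wedge[\overline B]\bigl(\hs Eb\to(\Delta_u\wedge\Delta_{u'})\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lowct}
Every formula $\varphi$ of $\CTLS$ or finitary $\CTLS$ that is equivalent to $\psi_{n,d}$ has $\|\varphi\|\ge2^{N/3-1}-N-2$, where $N=2^{nd}$.
\end{theorem}

\begin{proof}
Let $m=\|\varphi\|$ and $W=2^N$. Paths are infinite or finite according to the logic. The \emph{type} of a path is the set of subformulas of $\varphi$ true at its first position. Let $\Tp(r)$ be the set of types of the paths starting at a state $r$. Note that $\Tp(a_Y)$ depends only on $Y$.

\emph{Claim 1.} Whether $\K(A,A',\F)$ is a model of $\varphi$ depends only on $A$, $A'$, and $\bigcup_{Y\in\F}\Tp(a_Y)$.

Let $U$ be the union of the sets $\Tp(r')$ over the successors $r'$ of a state $r$. By induction on subformulas, the type of a path $r\pi$ is a function of the label of $r$, the set $U$, and the type of $\pi$. For $\exists\chi$, one takes the disjunction over $U$ of the function obtained for $\chi$. In the finitary case, the empty $\pi$ counts as one extra type. Hence $\Tp(r)$ is determined by the label of $r$ and by $U$. Applying this to the hub, and then backwards to the initial state, proves the claim.

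\emph{Claim 2.} $|\Tp(a_Y)|\le L$, where $L=(W+1)(N+m+2)$.

At most $W+1$ infinite paths start at $a_Y$, which settles the case of $\CTLS$. Each of them has at most $N+2$ states before the sink. Consider the trace made of $j$ copies of the sink. By induction on formulas, the truth value on it of a formula with $\X$-nesting depth $h$ is the same for all $j>h$. So its type is the same for all $j\ge m$. The type of a trace ending with $j$ copies of the sink is determined by this type and the preceding states. Hence the prefixes of each infinite path have at most $N+2+m$ types, and the claim follows.

For a type $\tau$, let $Z(\tau)$ be the intersection of all $Y\subseteq\{0,1\}^N$ with $\tau\in\Tp(a_Y)$.

\emph{Claim 3.} If $A,A'\in Y$, then $A,A'\in Z(\tau)$ for some $\tau\in\Tp(a_Y)$.

Let $\F$ consist of all sets that do not contain both $A$ and $A'$. If the claim fails, each $\tau\in\Tp(a_Y)$ also belongs to $\Tp(a_{Y'})$ for some $Y'\in\F$. By Claim~1, $\varphi$ does not distinguish $\K(A,A',\F)$ from $\K(A,A',\F\cup\{Y\})$. This contradicts Lemma~\ref{lem:formula}.

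By Claims~2 and~3, $Y\times Y$ is covered by at most $L$ squares $Z(\tau)\times Z(\tau)$ with $Z(\tau)\subseteq Y$. If $|Y|\ge W/2$, one of these sets $Z(\tau)$ has at least $z=W/(2\sqrt L)$ elements. There are at least $2^{W-1}$ such sets $Y$. On the other hand, there are at most $2^m$ types, and a set with at least $z$ elements has at most $2^{W-z}$ supersets. Thus $2^{m}\,2^{W-z}\ge2^{W-1}$, that is, $m+1\ge z$. Therefore
\[
W^2\le4(m+1)^2L\le8W(N+m+2)^3,
\]
which gives the bound.
\end{proof}

The formulas $\psi_{n,d}$ have the same models in $\HS_\st$ and $\HS_\ct$, so by Corollary~\ref{cor:upper} they do have equivalents in both versions of $\CTLS$. Taking $d=1$ gives formulas of length $O(n)$ that require $2^{2^{\Omega(n)}}$ subformulas. With Theorem~\ref{thm:lowlin}, this completes the proof of Theorem~\ref{thm:main}. Taking $d=n$ gives formulas with $O(n)$ distinct subformulas that require $2^{2^{\Omega(n^2)}}$. So both bounds of Corollary~\ref{cor:upper} are tight for branching time.

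\section{Conclusions and future work}

Under each of the three semantics, replacing intervals by points costs exactly two exponentials in the worst case, whenever it is possible at all. For the state-based semantics, it is possible precisely for the formulas that are invariant under unwinding.

Three questions remain. First, for $\HS_\lin$ formulas with $n$ distinct subformulas, rather than length $n$, we only place the cost of the translation into $\LTL$ between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n^2)}}$. Second, our lower bounds use linearly many letters, and we have not determined the top exponent for a fixed set of letters. Third, while $\LTL$ translates linearly into $\HS_\lin$~\cite{BMMPS}, we do not know the exact cost of translating finitary $\CTLS$ into $\HS_\ct$.

\end{document}
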